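\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pt}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of uniqueness]{A short proof of uniqueness for the logarithmic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hayashi's theorem that weak $H^s(\R^d)$ solutions of the logarithmic Schr\"odinger equation are unique for $s\in(0,1)$. It consists of one $L^2$ estimate for the difference of two solutions, cut off to $|x|\le R$ and then to $|\xi|\le\sqrt R$. No smoothing or dispersive estimate is used. By a separate argument, we also obtain uniqueness at the endpoint $s=0$.
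\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the Cauchy problem
\begin{align}
\label{eq:nls}
\left\{
\begin{aligned}
&i\pt_t u+\Delta u+g(u)=0,\\
&u_{\mid t=0}=u_0,
\end{aligned}
\right.
\qquad g(z)=\lambda z\log(|z|^2),\quad g(0)=0,
\end{align}
on $\R^d$, where $d\ge1$ and $\lambda\in\R\setminus\{0\}$. The equation goes back to \cite{BM76}. Its Cauchy theory differs from that of power nonlinearities because $g$ is not Lipschitz near the origin. In particular, $g(u)$ need not be square integrable even if $u$ belongs to every Sobolev space. We work with the class of solutions used in \cite{H25}.

\begin{definition}
Let $s\ge0$ and $T>0$. A \emph{weak $H^s$ solution} of \eqref{eq:nls} on $[0,T]$ is a function $u\in L^\infty([0,T],H^s(\R^d))$ that solves the equation in $\mathcal D'((0,T)\times\R^d)$ and takes the value $u_0$ at $t=0$.
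\end{definition}

The initial value is understood in the usual way. Since $|g(z)|\lesssim1+|z|^2$, the equation shows that $t\mapsto(u(t),\psi)$ has a bounded derivative for each $\psi\in C_c^\infty(\R^d)$. By density, $u$ agrees for almost all $t$ with a weakly continuous function $[0,T]\to H^s$. We always use this representative.

Cazenave and Haraux \cite{CH80} proved uniqueness of weak $H^1$ solutions by means of the inequality
\begin{align}
\label{eq:CH}
\bigl|\Im\bigl[(g(z)-g(\zeta))\overline{(z-\zeta)}\bigr]\bigr|\le2|\lambda||z-\zeta|^2,\qquad z,\zeta\in\C.
\end{align}
See \cite{HO24} for a recent account, and \cite{CD25} for the same method applied to fractional Laplacians. Below $H^1$, Carles, Hayashi and Ozawa \cite{CHO24} constructed a solution in $C(\R,H^s)$ for every $u_0\in H^s$, $s\in[0,1)$. Unconditional uniqueness, that is, uniqueness among all weak $H^s$ solutions, was then established by Hayashi \cite{H25} for $s\in(0,1)$. We know of no other proof of that result.

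\subsection{Main results}

Our main purpose is to give a short proof of the following theorem. Its last assertion is \cite[Theorem 1.3]{H25}.

\begin{theorem}
\label{thm:main}
Let $T>0$ and $s\in(0,1)$. Any two weak $H^s$ solutions $u,v$ on $[0,T]$, with possibly different initial values, satisfy
\begin{align}
\label{eq:lip}
\norm{u(t)-v(t)}_{L^2}\le e^{2|\lambda|t}\norm{u(0)-v(0)}_{L^2},\qquad t\in[0,T].
\end{align}
In particular, for each $u_0\in H^s(\R^d)$, problem \eqref{eq:nls} has at most one weak $H^s$ solution on $[0,T]$.
\end{theorem}

The proof in \cite{H25} localizes to a ball of radius $R$ and expands the squared norm of the Duhamel integral, following \cite{O06}. The localization error is controlled by the local smoothing estimate of Kenig, Ponce and Vega \cite{KPV93}, Stein's interpolation theorem and a fractional Leibniz rule. The nonlinearity is controlled by a family of bounds whose exponent is tuned to $1/\log R$.

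These tools can all be dispensed with. We localize in the same way, but estimate only the frequencies $|\xi|\le N$ of the localized difference. The spatial cutoff then costs $N/R$, and the frequency cutoff costs $R^{s/4}N^{-s}$. Both errors tend to zero when $N=\sqrt R$. Besides \eqref{eq:CH}, the proof needs only Plancherel's theorem and the inequalities of H\"older, Young, Sobolev and Gronwall.

The underlying $L^2$ estimate is that of \cite{CH80}. We take from \cite{H25} the spatial cutoff, and the idea that a negative power of $R$ can compensate for the growth of $\norm{g(u)}_{L^2(B_R)}$. Regularizing a quadratic identity is also a classical device; see \cite{GV79} for Schr\"odinger equations and \cite{CET94} for its use with fractional regularity. Our contribution is the observation that coupling the two cutoffs makes smoothing estimates unnecessary.

Next, we turn to the case $s=0$, which is recorded as open in \cite[Remark 2.7]{H25}. The following result appears to be new.

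\begin{theorem}
\label{thm:L2}
Let $T>0$. For each $u_0\in L^2(\R^d)$, problem \eqref{eq:nls} has at most one weak $L^2$ solution on $[0,T]$.
\end{theorem}

Consequently, every weak $L^2$ solution is one of those constructed in \cite{CHO24}. The proof combines a weighted linear estimate with an argument of Yudovich type \cite{Y63}. Arguments of this type were applied to logarithmic nonlinearities in \cite[Section 3]{H25} and afterwards in \cite{B26}, on the circle and in $H^1(\R^d)$.

\subsection{Organization of the paper}

Section \ref{sec:2} contains the complete proof of Theorem \ref{thm:main}. Section \ref{sec:3} treats Theorem \ref{thm:L2} and is not needed for the main theorem.

\subsection*{Notation}
We write $(f,h)=\int f\bar h\,dx$, also for the pairing of $H^{-1}$ with $H^1$. We set $\jb{x}=(1+|x|^2)^{1/2}$ and $B_R=\{|x|<R\}$. The Fourier transform is normalized so that $-\Delta$ has symbol $|\xi|^2$. Constants, including those implicit in $\lesssim$, may depend on $d,s,\lambda,T$ and the $L^\infty([0,T],H^s)$ norms of the solutions. They never depend on $t$ or on the parameters $R,N,K,\mu,b$ below.

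\section{Uniqueness in $H^s(\R^d)$}
\label{sec:2}

\subsection{Review of the Cazenave--Haraux inequality}

For completeness, we recall why \eqref{eq:CH} holds. By symmetry and continuity, we may assume that $0<|\zeta|\le|z|$. Then
\begin{align}
\label{eq:alg}
g(z)-g(\zeta)=2\lambda(z-\zeta)\log|z|+2\lambda\zeta\log\frac{|z|}{|\zeta|},
\qquad
0\le|\zeta|\log\frac{|z|}{|\zeta|}\le|z-\zeta|,
\end{align}
where we used $\log r\le r-1$. The term $2\lambda(z-\zeta)\log|z|$ is a real multiple of $z-\zeta$, so it does not contribute to \eqref{eq:CH}. The other term contributes at most $2|\lambda||z-\zeta|^2$.

\subsection{Localization argument}

Let $u,v$ be as in Theorem \ref{thm:main}, and put $w=u-v$. Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi(0)=1$. For $R\ge1$, set $\varphi_R=\varphi(\cdot/R)$ and
\begin{align*}
f=\varphi_Rw,\qquad E=2\operatorname{div}(w\nabla\varphi_R)-w\Delta\varphi_R,\qquad G=\varphi_R\bigl(g(u)-g(v)\bigr).
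\end{align*}
Multiplying the equation for $w$ by $\varphi_R$ gives, in the sense of distributions,
\begin{align}
\label{eq:f}
i\pt_tf+\Delta f=E-G.
\end{align}

\begin{lemma}
\label{lem:bounds}
For all $t\in[0,T]$ and $R\ge1$,
\begin{align*}
\norm{f}_{H^s}\lesssim1,\qquad\norm{E}_{H^{-1}}\lesssim R^{-1},\qquad\norm{G}_{L^2}\lesssim R^{s/4}.
\end{align*}
\end{lemma}

\begin{proof}
Since $\jb{\xi}^s\le2\jb{\xi-\eta}\jb{\eta}^s$, Young's inequality gives $\norm{f}_{H^s}\lesssim\norm{\jb{\xi}\widehat{\varphi_R}}_{L^1}\norm{w}_{H^s}$, and the $L^1$ norm is bounded for $R\ge1$ by scaling. The second bound follows from $|\nabla\varphi_R|+|\Delta\varphi_R|\lesssim R^{-1}$. For the third, fix $\delta=s/(2d)$. Then $|g(z)|\lesssim|z|^{1-\delta}+|z|^{1+\delta}$, and $H^s\subset L^{2+2\delta}$ because $d(\frac12-\frac1{2+2\delta})<s$. By H\"older's inequality,
\begin{align*}
\norm{g(u)}_{L^2(B_R)}\lesssim|B_R|^{\delta/2}\norm{u}_{L^2}^{1-\delta}+\norm{u}_{L^{2+2\delta}}^{1+\delta}\lesssim R^{s/4},
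\end{align*}
and likewise for $v$.
\end{proof}

\subsection{Proof of unconditional uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P$ be the Fourier projection onto $\{|\xi|\le N\}$, where $N=\sqrt R$. By Plancherel's theorem and Lemma \ref{lem:bounds},
\begin{align}
\label{eq:P}
\norm{Pf}_{H^1}\lesssim N,\qquad\norm{f-Pf}_{L^2}\lesssim N^{-s}.
\end{align}
By \eqref{eq:f}, the function $f$ is Lipschitz in time with values in $H^{-2}$, so $Pf$ is Lipschitz with values in $H^2$. We may therefore apply $P$ to \eqref{eq:f} and pair the result with $Pf$. Since $(\Delta Pf,Pf)$ is real, we obtain, for almost all $t$,
\begin{align*}
\frac12\frac{d}{dt}\norm{Pf}_{L^2}^2
&=\Im(E,Pf)+\Im(G,f-Pf)-\Im(G,f)\\
&\le CR^{-1}N+CR^{s/4}N^{-s}+2|\lambda|\norm{f}_{L^2}^2.
\end{align*}
Here the first two terms are bounded by Lemma \ref{lem:bounds} and \eqref{eq:P}, and the third by \eqref{eq:CH} multiplied by $\varphi_R^2$. As $N=\sqrt R$, the two errors are $O(R^{-s/4})$. We integrate in time and add $\norm{f(t)-Pf(t)}_{L^2}^2=O(R^{-s})$ to get
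\begin{align*}
\norm{f(t)}_{L^2}^2\le\norm{w(0)}_{L^2}^2+CR^{-s/4}+4|\lambda|\int_0^t\norm{f(\tau)}_{L^2}^2\,d\tau.
\end{align*}
Gronwall's lemma now yields
\begin{align*}
\norm{\varphi_Rw(t)}_{L^2}^2\le e^{4|\lambda|t}\bigl(\norm{w(0)}_{L^2}^2+CR^{-s/4}\bigr),\qquad t\in[0,T],
\end{align*}
and \eqref{eq:lip} follows on letting $R\to\infty$.
\end{proof}

\begin{remark}
On $\T^d$, take $\varphi_R\equiv1$, so that $E=0$ and $\norm{G}_{L^2}\lesssim1$, and let $N\to\infty$. This recovers the case $s\in(0,1)$ of \cite[Theorem 1.5]{H25}.
\end{remark}

\section{Further results}
\label{sec:3}

When $s=0$, the second bound in \eqref{eq:P} gives no decay. To prove Theorem \ref{thm:L2}, we replace the cutoffs by a slowly decaying weight.

\subsection{Preliminaries}

Let $U(t)=e^{it\Delta}$. We shall use the standard dispersive estimate \cite[Section 2.2]{C03}
\begin{align}
\label{eq:disp}
\norm{U(t)\psi}_{L^p}\lesssim|t|^{-d(1/2-1/p)}\norm{\psi}_{L^{p'}},\qquad2\le p\le\infty,\quad t\ne0.
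\end{align}
For $\mu>0$, set
\begin{align*}
\rho(x)=\jb{x}^{-1/4},\quad
\norm{f}_\mu=\norm{e^{-\mu t}\rho f}_{L^2([0,T]\times\R^d)},\quad
\Phi[f](t)=\int_0^tU(t-\tau)f(\tau)\,d\tau,
\end{align*}
where the integral is taken in the sense of tempered distributions. The next lemma is proved by a familiar reduction to a one-dimensional resolvent (compare \cite{A75,KPV93}), together with the $A_1$ property of power weights \cite{M72}, which we check directly.

\begin{lemma}
\label{lem:weight}
There is $C_0>0$, depending only on $d$, such that
\begin{align*}
\norm{\Phi[f]}_\mu\le C_0\mu^{-1}\norm{f}_\mu
\end{align*}
whenever $\mu>0$ and $\norm{f}_\mu<\infty$.
\end{lemma}

\begin{proof}
On $\R$, let $\omega(r)=\jb{r}^{-1/2}$ and $k_b(r)=\frac b2e^{-b|r|}$, $b>0$. Note that $\int k_b=1$ and $k_b(r)\le1/(2|r|)$. In the integral $\int k_b(r-y)\omega(y)\,dy$, the set $\{\jb{y}\ge\jb{r}/2\}$ contributes at most $\sqrt2\,\omega(r)$. On its complement we have $|r-y|\ge\jb{r}-\jb{y}>\jb{r}/2$, so the contribution is at most $\jb{r}^{-1}\int_{|y|<\jb{r}}|y|^{-1/2}dy=4\omega(r)$. Thus $k_b*\omega\le6\omega$. By the Cauchy--Schwarz inequality, for any function $q$ on $\R$,
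\begin{align}
\label{eq:A1}
\int\omega\,(k_b*|q|)^2\le\int\omega\,(k_b*|q|^2)=\int(k_b*\omega)|q|^2\le6\int\omega|q|^2.
\end{align}

Assume first that $f\in L^2([0,T]\times\R^d)$, and extend it by zero to $t\in\R$. The functions $q=e^{-\mu t}f$ and $h=e^{-\mu t}\Phi[f]$ belong to $L^2(\R^{1+d})$ and satisfy $(i\pt_t+i\mu+\Delta)h=iq$. Fix $j\in\{1,\dots,d\}$. Let a tilde denote the Fourier transform in all variables except $x_j$, with dual variables $(\sigma,\xi')$. Then
\begin{align*}
(\pt_j^2+\kappa^2)\tilde h=i\tilde q,\qquad\kappa^2=-\sigma-|\xi'|^2+i\mu,
\end{align*}
where we choose the root $\kappa=a+ib$ with $b>0$. The unique $L^2(\R)$ solution is $\tilde h=(2\kappa)^{-1}e^{i\kappa|\cdot|}*\tilde q$. Since $\mu=2ab\le2|\kappa|b$, we have $|\tilde h|\le2\mu^{-1}k_b*|\tilde q|$. By \eqref{eq:A1} and Plancherel's theorem,
\begin{align}
\label{eq:1d}
\iint\omega(x_j)|h|^2\,dx\,dt\le\frac{24}{\mu^2}\iint\omega(x_j)|q|^2\,dx\,dt.
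\end{align}

Now write $f=f_1+\dots+f_d$, where the $f_j$ are restrictions of $f$ to disjoint sets and $f_j$ vanishes unless $|x_j|=\max_k|x_k|$. We have $\rho^2\le\omega(x_j)$ everywhere, and $\omega(x_j)\le d^{1/4}\rho^2$ where $f_j\ne0$. Applying \eqref{eq:1d} to each $f_j$ and summing proves the lemma for $f\in L^2$. In general, apply this case to $\mathbf 1_{B_n}f$ and let $n\to\infty$, noting that $\Phi[\mathbf 1_{B_n}f]\to\Phi[f]$ as distributions.
\end{proof}

\subsection{Uniqueness in $L^2(\R^d)$}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
Let $u,v$ be weak $L^2$ solutions with the same initial value. Put $w=u-v$, $F=g(u)-g(v)$ and $m=\max(|u|,|v|)$. We have $F=0$ where $m=0$, and elsewhere \eqref{eq:alg} gives
\begin{align*}
|F|\le2|\lambda|(1+|\log m|)|w|.
\end{align*}
For $K\ge1$, write $F=F_0+F_++F_-$, where $F_0$ is the restriction of $F$ to $\{|\log m|\le K\}$ and $F_\pm$ is its restriction to $\{\pm\log m>K\}$. Fix $\eps=1/(8d)$. Using $|w|\le2m$ and $1+|\log m|\lesssim e^{\eps|\log m|}$, we find
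\begin{align*}
|F_0|\le4|\lambda|K|w|,\qquad|F_\pm|\lesssim e^{-\eps K}m^{1\pm2\eps}.
\end{align*}
Let $p=2/(1-2\eps)$, so that $p'=2/(1+2\eps)$. Since $m$ is bounded in $L^2$,
\begin{align}
\label{eq:tails}
\norm{F_-(t)}_{L^p}+\norm{F_+(t)}_{L^{p'}}\lesssim e^{-\eps K},\qquad t\in[0,T].
\end{align}
In particular, $F$ is bounded in $L^2+L^p+L^{p'}$. By density, the equation for $w$ may therefore be tested against $U(\tau-t)\psi$ on $0\le\tau\le t$, for any Schwartz function $\psi$. As $w(0)=0$, this gives
\begin{align*}
w=i\Phi[F_0]+i\Phi[F_-]+i\Phi[F_+].
\end{align*}

Because $\rho\in L^{8d}$ and $\frac12-\frac1p=\frac1{8d}$, multiplication by $\rho$ is bounded from $L^p$ to $L^2$. Hence \eqref{eq:tails} gives $\norm{F_-}_\mu\lesssim e^{-\eps K}$. Together with \eqref{eq:disp}, it also gives
\begin{align*}
\norm{\rho\,\Phi[F_+](t)}_{L^2}\lesssim\int_0^t(t-\tau)^{-1/8}\norm{F_+(\tau)}_{L^{p'}}\,d\tau\lesssim e^{-\eps K}.
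\end{align*}
Applying Lemma \ref{lem:weight} to $F_0$ and $F_-$, we arrive at
\begin{align*}
\norm{w}_\mu\le\frac{4C_0|\lambda|K}{\mu}\norm{w}_\mu+C(1+\mu^{-1})e^{-\eps K}.
\end{align*}
Choose $\mu=8C_0|\lambda|K$. Since $\norm{w}_\mu$ is finite, we conclude that $\norm{w}_\mu\lesssim e^{-\eps K}$. With $T_1=\eps/(16C_0|\lambda|)$ and $T_0=\min(T,T_1)$, it follows that
\begin{align*}
\norm{\rho w}_{L^2([0,T_0]\times\R^d)}\le e^{\mu T_0}\norm{w}_\mu\lesssim e^{-\eps K/2}.
\end{align*}
Letting $K\to\infty$ and using weak continuity, we obtain $w(t)=0$ for all $t\in[0,T_0]$. The step $T_1$ depends only on $d$ and $\lambda$, so finitely many repetitions cover $[0,T]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A75}
S. Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem{B26}
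M. Bensaid, \emph{The Cauchy problem for logarithmic Schr\"odinger equation with a perturbation of power law nonlinearity}, arXiv:2609.19217.

\bibitem{BM76}
I. Bia{\l}ynicki-Birula and J. Mycielski, \emph{Nonlinear wave mechanics}, Ann. Physics \textbf{100} (1976), 62--93.

\bibitem{CD25}
R. Carles and F. Dong, \emph{On the Cauchy problem for logarithmic fractional Schr\"odinger equation}, Port. Math. \textbf{82} (2025), 155--175.

\bibitem{CHO24}
R. Carles, M. Hayashi and T. Ozawa, \emph{Low regularity solutions to the logarithmic Schr\"odinger equation}, Pure Appl. Anal. \textbf{6} (2024), 859--871.

\bibitem{C03}
T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture Notes in Mathematics 10, Amer. Math. Soc., 2003.

\bibitem{CH80}
T. Cazenave and A. Haraux, \emph{\'Equations d'\'evolution avec non lin\'earit\'e logarithmique}, Ann. Fac. Sci. Toulouse Math. (5) \textbf{2} (1980), 21--51.

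\bibitem{CET94}
P. Constantin, W. E and E. S. Titi, \emph{Onsager's conjecture on the energy conservation for solutions of Euler's equation}, Comm. Math. Phys. \textbf{165} (1994), 207--209.

\bibitem{GV79}
J. Ginibre and G. Velo, \emph{On a class of nonlinear Schr\"odinger equations. I. The Cauchy problem, general case}, J. Funct. Anal. \textbf{32} (1979), 1--32.

\bibitem{H25}
M. Hayashi, \emph{Uniqueness of solutions for the logarithmic Schr\"odinger equation}, arXiv:2503.20531.

\bibitem{HO24}
M. Hayashi and T. Ozawa, \emph{The Cauchy problem for the logarithmic Schr\"odinger equation revisited}, arXiv:2309.01695.

\bibitem{KPV93}
C. E. Kenig, G. Ponce and L. Vega, \emph{Small solutions to nonlinear Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{10} (1993), 255--288.

\bibitem{M72}
B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

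\bibitem{O06}
T. Ozawa, \emph{Remarks on proofs of conservation laws for nonlinear Schr\"odinger equations}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 403--408.

\bibitem{Y63}
V. I. Yudovich, \emph{Non-stationary flows of an ideal incompressible fluid}, Zh. Vychisl. Mat. i Mat. Fiz. \textbf{3} (1963), 1032--1066.

\end{thebibliography}

\end{document}
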